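\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\of}{\subseteq}
\newcommand{\tv}{\subseteq_{\rm TV}}
\newcommand{\ind}{\downarrow}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\acl}{\operatorname{acl}^{\rm eq}}

\begin{document}

\begin{abstract}
We count the uncountable Borel models of a countable complete theory $T$ up to isomorphism. If either this number or the number $I(T,\aleph_1)$ of models of size $\aleph_1$ is countable, then the two are equal. In particular, Morley's categoricity theorem holds for Borel models, which answers a question recorded by Marker. The number of Borel models is exactly $\min(2^{\aleph_0},I(T,\aleph_1))$ for all stable theories, for all theories with the independence property and, under the Continuum Hypothesis, for all theories.
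\end{abstract}

\title{The number of Borel models of a countable theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Borel model theory, begun by Harvey Friedman, asks what remains of model theory when the models must be built on the reals, with all their definable sets Borel (for surveys, see \cite{Steinhorn,MN}). Friedman showed that every countable theory with an infinite model has an uncountable model of this kind. In this article, we consider how many such models there are. The answer is governed by the number of ordinary models of size $\aleph_1$, even when the continuum is much larger than $\aleph_1$. The proofs combine stability theory with Baire category and perfect set theorems.

\subsection{Basic definitions}

Throughout, $T$ is a complete theory with infinite models in a countable language $L$. We write $I(T,\kappa)$ for the number of isomorphism types of models of size $\kappa$, and $\cc$ for $2^{\aleph_0}$. The theory is \emph{small} if it has only countably many complete types over $\emptyset$. Finite sets count as countable.

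\begin{definition}
A \emph{Borel model} is a structure whose underlying set is an uncountable standard Borel space and all of whose definable relations are Borel. Let $B(T)$ be the number of isomorphism types of Borel models of $T$.
\end{definition}

Such structures are also called totally Borel. The isomorphisms are arbitrary; for Borel isomorphism, see \cite{HN}. Every Borel model has size $\cc$, and by counting Borel codes we have $B(T)\leq\cc$.

\subsection{The Borel spectrum problem}

By Morley's theorem, an $\aleph_1$-categorical theory has only one Borel model. The converse was stated as an open problem by Marker \cite{Marker}.

\begin{question}\label{Q}
Does Morley's theorem hold for Borel models? That is, if all Borel models of $T$ are isomorphic, must $T$ be $\aleph_1$-categorical?
\end{question}

Marker describes an argument from Steinhorn \cite{Steinhorn}, based on the Baldwin--Lachlan theorem, which settles the $\omega$-stable case. It would settle the general case if every theory had a Borel model realizing only countably many types over each countable set. But dense linear orders have no such model, since every uncountable Borel linear order contains a copy of the lexicographic order $2^\omega$. Nor can one simply quote Shelah's many-model theorems \cite{Shelah}, which use stationary sets or arbitrary sets of reals and so give no control over definability. We shall answer Question \ref{Q} by computing $B(T)$.

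\begin{theorem}\label{Main}
If $T$ is stable, or has the independence property, or is not small, then
$$B(T)=\min(\cc,I(T,\aleph_1)).$$
For every other theory, $\aleph_1\leq B(T)\leq\cc\leq I(T,\aleph_1)$.
\end{theorem}

\begin{corollary}\label{Morley}
If either $B(T)$ or $I(T,\aleph_1)$ is countable, then they are equal. In particular, $B(T)=1$ if and only if $T$ is $\aleph_1$-categorical.
\end{corollary}

These are theorems of ZFC. Under the Continuum Hypothesis, the displayed formula therefore holds for every theory. Without it, we leave the exact value of $B(T)$ undetermined for small unstable theories that lack the independence property.

\subsection{Coding Skolem hulls with reals}

Our models will be reducts of Skolem hulls. Suppose that $T^*\supseteq T$ is a countable theory with Skolem functions and that $\langle a_x\mid x\in X\rangle$ is a family of tuples, all of the same countable length, in a model of $T^*$. For $F\of X$, let $H(F)$ be the Skolem hull of the $a_x$ with $x\in F$. We abbreviate $\tau(a_{x_1},\ldots,a_{x_k})$ by $\tau(\bar x)$, and similarly for formulas. The three lemmas below are variations on Friedman's construction. We include proofs in order to see that equality can be interpreted as identity.

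\begin{lemma}\label{Hull}
Suppose that $X$ is a standard Borel space, that $\{\bar x\mid{}\models\theta(\bar x)\}$ is Borel for every formula $\theta$, and that for finite $F,G\of X$,
\begin{equation}\tag{$*$}
b\in H(F)\cap H(G)\text{ and }x\in F\setminus G\quad\text{imply}\quad b\in H(F\setminus\{x\}).
\end{equation}
If $H(X)$ is uncountable, then it is isomorphic to a Borel model.
\end{lemma}

\begin{proof}
By $(*)$, each $b$ lies in $H(F)$ for a least finite $F$. Fix a Borel linear order of $X$ and an enumeration of the terms. Name $b$ by the pair $(\tau,\bar x)$, where $\bar x$ lists $F$ in increasing order and $\tau$ is the first term with $\tau(\bar x)=b$. A pair $(\tau,\bar x)$ with $\bar x$ increasing is a name just in case countably many equations between terms in $\bar x$ fail. So the names form a Borel set, on which every formula defines a Borel relation.
\end{proof}

\begin{lemma}\label{EM}
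If $J$ is an uncountable Borel linear order, then every Ehrenfeucht--Mostowski model of $T^*$ generated by distinct indiscernibles of order type $\Q+(J\times\Q)$, with the product ordered lexicographically, has a Borel copy.
\end{lemma}

\begin{proof}
Name the initial block $\Q$ by constants, and let $a_x$ list the block $\{x\}\times\Q$. Truth depends only on the order type of $\bar x$, so it remains to check $(*)$. Write $b=\tau(\bar u,\bar w,\bar v)$, where $\bar w$ lies in block $x$ and $\bar u,\bar v$ list the indices below and above that block. Since $b$ is also given by a term avoiding block $x$, we have $b=\tau(\bar u,\bar w',\bar v)$ for every increasing $\bar w'$ in that block, including those entirely below $\bar w$. By indiscernibility, the same holds whenever $\bar u<\bar w'<\bar w$. Now take $\bar w'$ in the block of the last entry of $\bar u$, or in the initial block if $\bar u$ is empty.
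\end{proof}

A family $\langle a_r\mid r\in P\rangle$ of distinct finite tuples, indexed by a Cantor space, is \emph{continuous} if the truth value of each formula $\theta(\bar r)$ is locally constant on the injective tuples $\bar r$. Families of this kind are used to build models of size $\cc$ by Shelah \cite{Squares} and by Baldwin and Laskowski \cite{BL}.

\begin{lemma}\label{Continuous}
For a continuous family, if $D\of P$ is countable and dense and $X\of P\setminus D$ is uncountable and Borel, then $H(D\cup X)$ has a Borel copy.
\end{lemma}

\begin{proof}
Name the $a_d$ for $d\in D$ by constants, and apply Lemma \ref{Hull}. For $(*)$, an equation in which $x$ occurs on only one side remains true when $x$ is moved to a nearby point of $D$.
\end{proof}

\section{Unstable theories}

By a theorem of Shelah \cite[Chapter II]{Shelah}, an unstable theory has either the strict order property or the independence property. We use a different invariant in each case.

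\begin{theorem}\label{SOP}
If $T$ has the strict order property, then $B(T)\geq\aleph_1$.
\end{theorem}

\begin{proof}
Let $\lhd$ be a definable strict partial order on $k$-tuples, in a model where it has an infinite chain. Expand this model by a linear order $<$ extending $\lhd$ and by Skolem functions, and extract indiscernibles forming a $\lhd$-increasing chain. For each countably infinite ordinal $\alpha$, Lemma \ref{EM} provides a Borel model $M_\alpha$ of the expanded theory such that the lexicographic order $2^\alpha$ embeds in $(M_\alpha^k,\lhd)$.

Harrington and Shelah proved that every Borel linear order embeds in $2^\beta$ for some countable $\beta$ (see \cite{HMS}). Fix such a $\beta=\beta(\alpha)$ for $(M_\alpha^k,<)$. Recall that there is no strictly increasing $f:2^{\beta+1}\to2^\beta$. Indeed, if $f(y)\res\xi$ is constant on the extensions $y$ of some $s\in2^\xi$, then $f(y)(\xi)$ is monotone there, and hence constant above $s0$ or above $s1$. Recursion then produces $s\in2^\beta$ with $f(s0)=f(s1)$. It follows that the $L$-reducts of $M_\alpha$ and $M_\gamma$ are not isomorphic when $\gamma>\beta(\alpha)$, and so $\aleph_1$ isomorphism types occur.
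\end{proof}

\begin{theorem}\label{IP}
If $T$ has the independence property, then $B(T)=\cc$.
\end{theorem}

The idea is to index indiscernibles by graphs that cannot be simulated by tuples from one another. Call a linearly ordered graph on $m$ vertices \emph{$d$-simple} if its edge set is the union of at most $2dm$ complete bipartite graphs between pairs of intervals. A graph $G$ on $n$ vertices is \emph{$(k,d)$-represented} if there are a $d$-simple ordered graph $\Gamma$ on at most $kn$ vertices and tuples $\bar u_v\in\Gamma^k$, for $v\in G$, such that adjacency of distinct $v,w$ depends only on the quantifier-free type of $(\bar u_v,\bar u_w)$ in $\Gamma$.

\begin{sublemma}\label{Graphs}
For any $k,d,g$, there are arbitrarily large finite graphs of girth greater than $g$ that are not $(k,d)$-represented.
\end{sublemma}

\begin{proof}
Let $m=kn$. There are at most $m(m^4+1)^{2dm}$ choices for $\Gamma$, at most $m^m$ for the tuples, and a number depending only on $k$ for the set of types giving adjacency. So only $2^{O(n\log n)}$ graphs on $\{1,\ldots,n\}$ are represented. By Erd\H os \cite{Erdos}, there is $\varepsilon>0$ such that for all large $n$, some graph on $n$ vertices has girth greater than $g$ and at least $n^{1+\varepsilon}$ edges. It has at least $2^{n^{1+\varepsilon}}$ spanning subgraphs, and for large $n$ one of them is as desired.
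\end{proof}

\begin{proof}[Proof of Theorem \ref{IP}]
Let $n_0=2$, and for $j\geq1$ choose a graph $G_j$ on $n_j>n_{j-1}$ vertices, of girth greater than $jn_{j-1}$, that is not $(j,n_{j-1})$-represented. Order each $G_j$ arbitrarily. For an infinite set $S$ of positive integers, let $\Gamma_S=\prod_{j\in S}G_j$, ordered lexicographically, with two points adjacent when they are adjacent at the first coordinate where they differ.

Fix a Skolemization $T^*$. By the independence property, there is an $L$-formula $\psi(\bar x,\bar y)$ that defines the random graph on some set of tuples. Finite ordered graphs form a Ramsey class, and so we may extract ordered graph indiscernibles \cite{Scow}. That is, for every ordered graph $\Gamma$ there are distinct tuples $\langle a_v\mid v\in\Gamma\rangle$ in a model of $T^*$ such that the type of $a_{\bar v}$ depends only on the quantifier-free type of $\bar v$, and $\psi(a_v,a_w)$ holds for distinct $v,w$ exactly when they are adjacent. For $\Gamma=\Gamma_S$ this family is continuous, so its hull $M_S$ has a Borel copy by Lemma \ref{Continuous}.

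Suppose that $S\setminus S'$ is infinite and that $f:M_S\to M_{S'}$ is an $L$-elementary embedding. Write $f(a_v)=\bar\tau_v(\bar u_v)$, with $\bar u_v$ from $\Gamma_{S'}$. By the Baire category theorem, a single tuple of terms $\bar\tau$, of some arity $k$, works for a somewhere dense set of $v$. For every large $j\in S$, this set contains an induced copy of $G_j$. Fix such a $j\geq k$ in $S\setminus S'$. The entries of the $\bar u_v$, for $v$ in the copy, form an ordered graph $\Gamma\of\Gamma_{S'}$ on $m\leq jn_j$ vertices. Adjacency of $v,w$ is determined by the quantifier-free type of $(\bar u_v,\bar u_w)$, and by repeating entries we may take these tuples to have length $j$.

We claim that $\Gamma$ is $n_{j-1}$-simple. The branching nodes in the tree of initial segments of $\Gamma$ have fewer than $2m$ immediate successors altogether. If a node has $c$ successors, at coordinate $i\in S'$, then they span at most $n_{j-1}c$ edges of $G_i$. For $i<j$ this is because $c\leq n_{j-1}$, and for $i>j$ it is because $c\leq jn_j$ is less than the girth of $G_i$, so that they span a forest. Each of these edges contributes a complete bipartite graph between two intervals of $\Gamma$, and $\Gamma$ has no other edges. This proves the claim, contradicting the choice of $G_j$. An almost disjoint family of $\cc$ sets $S$ therefore gives $\cc$ nonisomorphic models.
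\end{proof}

\section{Stable theories with many types}

For a stable theory that is not $\omega$-stable, we shall realize a perfect set of types and measure how quickly it branches. Stability prevents the Skolem functions from making it branch much faster.

\begin{theorem}\label{Stable}
If $T$ is stable but not $\omega$-stable, then $B(T)=\cc$.
\end{theorem}

Fix consistent formulas $\psi_s(x)$ with parameters, for $s\in2^{<\omega}$, such that $\psi_{s0}$ and $\psi_{s1}$ imply $\psi_s$ and contradict each other. Let $T^*$ be a Skolemization naming the parameters.

\begin{sublemma}
There are a perfect $P\of2^\omega$ and a continuous family $\langle a_r\mid r\in P\rangle$ in a model of $T^*$ such that $a_r$ satisfies $\psi_{r\res n}$ for all $n$.
\end{sublemma}

\begin{proof}
Choose $b_s$ satisfying $\psi_s$. We use the Halpern--L\"auchli theorem \cite{HL} in the following form (see \cite{Laver}). Given finitely many perfect trees, an infinite set of levels and a finite coloring of the product of the trees on those levels, there are perfect subtrees and an infinite subset of the levels on which the color is constant.

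At stage $m$ of a fusion, we have $2^m$ perfect trees with incomparable stems and an infinite set of levels. Shrink them so that for each of the first $m$ formulas $\theta$ and each injective tuple of the trees, the truth value of $\theta(b_{s_1},\ldots,b_{s_k})$ is constant on the corresponding product over the remaining levels. Then split each tree in two. Let $P$ be the fusion, and let $A$ be an infinite set almost contained in all the sets of levels. For injective $\bar r$ from $P$, the truth value of $\theta(b_{r_1\res n},\ldots,b_{r_k\res n})$ is eventually constant for $n\in A$, and its limit is locally constant in $\bar r$. By compactness, some family $\langle a_r\mid r\in P\rangle$ realizes these limits.
\end{proof}

Fix a countable dense $D\of P$ and name the $a_d$ for $d\in D$ by constants, so that all hulls now contain them. Enumerate the $L$-formulas as $\varphi_i(x;\bar y)$, and let $\tp_n(b/A)$ be the type of $b$ over $A$ in the formulas $\varphi_i$ with $i<n$. A \emph{box} is a product of pairwise disjoint basic clopen sets.

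\begin{sublemma}\label{Modulus}
There are a Cantor set $K\of P\setminus D$, which we identify with $2^\omega$, and a function $g:\omega\to\omega$ such that for every term $\tau(\bar x,\bar z)$ and every box $W$ in a power of $K$, the following holds for all large $n$. If $(\bar r,\bar s),(\bar r',\bar s)\in W$, if $\bar r$ and $\bar r'$ agree coordinatewise on the first $g(n)$ digits, and if $E\of K$ contains $\bar s$ and avoids $\bar r,\bar r'$, then
$$\tp_n(\tau(\bar r,\bar s)/H(E))=\tp_n(\tau(\bar r',\bar s)/H(E)).$$
\end{sublemma}

\begin{proof}
Fix $\tau$ and $i$. For each formula $\delta$ of the expanded language, let $C_\delta$ be the set of injective tuples $(\bar r,\bar s)$ from $P\setminus D$ such that
$$\models\varphi_i(\tau(\bar r,\bar s);\bar b)\leftrightarrow\delta(\bar b,\bar s)\qquad\text{for all }\bar b\text{ in }H(\bar s).$$
Each $\bar b$ is given by terms in $\bar s$, so $C_\delta$ is relatively closed by continuity. The sets $C_\delta$ cover the injective tuples, since types over models of a stable theory are definable. Hence the union of their interiors is dense and open. By Mycielski's theorem \cite[19.1]{Kechris}, there is a Cantor set $K\of P\setminus D$ whose injective tuples lie in these unions, for all $\tau$ and $i$.

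If $(\bar r,\bar s)\in C_\delta$, then the displayed equivalence holds for all $\bar b$ in $H(E)$, whenever $E$ contains $\bar s$ and avoids $\bar r$. For a counterexample $\bar\sigma(\bar s,\bar e)$, with $\bar e$ disjoint from $\bar r\bar s$, would remain a counterexample after $\bar e$ was moved into $D$. By compactness of $W$, there is $g_{\tau,W}(n)$ such that for each $i<n$, any two points of $W$ agreeing on that many digits lie in a common $C_\delta$. Let $g$ eventually dominate the countably many functions $g_{\tau,W}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Stable}]
Using the formulas $\psi_s$, choose $h(m)\geq m$ so that $\tp_{h(m)}(a_r/H(\emptyset))$ determines the first $m$ digits of $r\in K$. For infinite $Z\of\omega$, let $K_Z$ consist of the points of $K$ whose digits vanish outside $Z$. The hull $H(K_Z)$ has a Borel copy by Lemma \ref{Continuous}.

Suppose that $f:H(K_Z)\to H(K_{Z'})$ is $L$-elementary. Choose a countable $E\of K_{Z'}$ with $f[H(\emptyset)]\of H(E)$. Each $f(a_r)$ has the form $\tau(\bar r,\bar s)$, where $\bar s$ is from $E$, $\bar r$ is from $K_{Z'}\setminus E$, and $(\bar r,\bar s)$ lies in a box $W$. There are countably many triples $(\tau,\bar s,W)$, so one of them works for a set of $r$ that is dense in $K_Z$ above some node, say of length $\ell$. These $a_r$ have at least $2^{|Z\cap m|-\ell}$ different types $\tp_{h(m)}$ over $H(\emptyset)$. By Lemma \ref{Modulus}, for large $m$ their images have at most $2^{k|Z'\cap g(h(m))|}$ such types over $H(E)$, where $k$ is the length of $\bar r$. Thus, for all large $m$,
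\begin{equation}\tag{$\dagger$}
|Z\cap m|\leq\ell+k\,|Z'\cap g(h(m))|.
\end{equation}

Now choose intervals $[u_j,v_j)$ with $v_j-u_j>j(u_j+1)$ and $u_{j+1}\geq v_j,\,g(h(v_j))$. If $Z$ and $Z'$ are unions of these intervals, and infinitely many of them lie in $Z\setminus Z'$, then $(\dagger)$ fails at infinitely many $m=v_j$. An almost disjoint family again gives $\cc$ nonisomorphic models.
\end{proof}

\section{Prime models over trees}

In this section and the next, $T$ is $\omega$-stable and we work in a monster model. We write $A\ind_CB$ for independence. A set $B$ is \emph{dominated} by $A$ over $N$ if $D\ind_NA$ implies $D\ind_NB$ for every $D$. By a \emph{class} we mean a nonorthogonality class of stationary regular types, and $c\perp A$ means that the types in the class $c$ are orthogonal to the set $A$. We use the following standard facts (see \cite{Shelah,Baldwin} and \cite[Section 1.1]{LS}). The letters $M,N$ denote models.

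\begin{enumerate}
\item[(F1)] Over every set $A$ there is a prime model, unique up to isomorphism over $A$. It is constructible and atomic over $A$, and contains no uncountable set of indiscernibles over $A$. If $N\of A$, it is dominated by $A$ over $N$.

\item[(F2)] Write $A\tv B$ if $A\of B$ and every formula over $A$ satisfied by a tuple from $B$ is satisfied by one from $A$. In this case, a formula isolating a type over $A$ isolates one over $B$, and constructions over $A$ remain constructions over $B$. If $N\of A$ and $A\ind_NB$, then $A\tv A\cup B$.

\item[(F3)] If $c\not\perp A$, then $c$ is nonorthogonal to a finite subset of $A$ and is fixed by every automorphism fixing $\acl(A)$ pointwise. If $A\ind_CB$, $c\not\perp AC$ and $c\not\perp BC$, then $c\not\perp C$.

\item[(F4)] A finite set $A$ has finite weight $\wt(A/C)$, which bounds the number of members of a $C$-independent family that fork with $A$ over $C$. Regular types have weight one. If the finite tuples $a_i$ are independent over a finite set $e$, then $\wt(ea_1\cdots a_n)\leq\wt(e)+\sum_i\wt(a_i/e)$.

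\item[(F5)] A class nonorthogonal to $N$ contains a strongly regular $1$-type over $N$. Every proper extension $M\succ N$ realizes some strongly regular $1$-type over $N$. If $M$ realizes a type over $N$ nonorthogonal to a strongly regular $p\in S(N)$, then $M$ realizes $p$.

\item[(F6)] For strongly regular $p\in S(N)$ and $N\preceq M$, forking makes $p(M)$ a pregeometry. Its dimension $\dim(p,M)$ is the same for nonorthogonal strongly regular types over $N$. If $N\preceq N'\preceq M$, then the nonforking extension $p|N'$ is strongly regular and $\dim(p,M)=\dim(p,N')+\dim(p|N',M)$.
\end{enumerate}

\begin{definition}
A \emph{tree} consists of a countable model $N$, countable proper extensions $N_u\succ N$, and for each $u$ an $N_u$-independent set $J_u$ of elements outside $N_u$, called \emph{leaves}, such that the sets $N_u\cup J_u$ are independent over $N$. We identify a tree with the union of its parts.

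A \emph{pattern} $\pi$ consists of a countable model $N$, a countable list of countable proper extensions $N_\theta\succ N$, and entries $\mu(\theta)$ and $\delta(\theta,q)$, for nonalgebraic $q\in S_1(N_\theta)$. Each entry is a cardinal or the symbol $\infty$. The pattern is \emph{$\lambda$-bounded} if its cardinal entries are at most $\lambda$.
\end{definition}

For infinite $\kappa$, the tree $A_\pi(\kappa)$ has $\mu(\theta)$ copies of $N_\theta$ over $N$, and over each copy it has $\delta(\theta,q)$ leaves realizing the corresponding copy of $q$, where $\infty$ is read as $\kappa$. Each of these sets of copies or of leaves is a \emph{family}, whose \emph{parent} is the model beneath it. A family is \emph{open} if its entry is $\infty$. Since types over models are stationary, $A_\pi(\kappa)$ is unique up to elementary bijection. Let $M_\pi(\kappa)$ be the prime model over it.

\begin{theorem}\label{Copy}
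If $\pi$ is $\aleph_0$-bounded and $M_\pi(\cc)$ is uncountable, then $M_\pi(\cc)$ has a Borel copy.
\end{theorem}

We need to recognize prime models without referring to a well order. The argument is the one in Ressayre's proof of the uniqueness of constructible models.

\begin{sublemma}\label{Closed}
Let $A\of M$, and let $<$ be a linear order of $M$. Suppose that each $b\in M$ is assigned a formula $\chi_b$ isolating its type over $A\cup\{b'\mid b'<b\}$. Call $C\of M$ \emph{closed} if the parameters of $\chi_b$ lie in $A\cup C$ for all $b\in C$. If every element lies in a finite closed set, then $M$ is constructible over $A\cup C$ for every closed $C$.
\end{sublemma}

\begin{proof}
For finite closed $F$, let $\chi_F$ be the conjunction of the $\chi_b(x_b)$ for $b\in F$, with each parameter $b'\notin A$ replaced by $x_{b'}$. By induction along $<$, this isolates $\tp(F/A)$. If $C$ is closed, then $\chi_F$ and the equations $x_b=b$ for $b\in F\cap C$ isolate $\tp(F/AC)$, because $\chi_F\wedge\chi_G$ isolates $\tp(F\cup G/A)$ for every finite closed $G\of C$. Unions of closed sets are closed, so we may construct $M$ by adding one finite closed set at a time.
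\end{proof}

\begin{proof}[Proof of Theorem \ref{Copy}]
The model $M_\pi(\beth_{\omega_1})$ has size $\beth_{\omega_1}$, so we may index every open family by its underlying set. Its tree $A$ is then enumerated by countably many constants and unary and binary functions. Add symbols for these, for the order $<$ of a construction over $A$, and for predicates and functions specifying each $\chi_b$ and its parameters. The expansion satisfies a sentence $\Phi$ of $L_{\omega_1,\omega}$ asserting that $T$ holds, that the functions enumerate a tree of pattern $\pi$ with open families indexed by the underlying set, and that the hypotheses of Lemma \ref{Closed} hold. By that lemma, every model of $\Phi$ of size $\kappa$ has $L$-reduct isomorphic to $M_\pi(\kappa)$.

Morley's theorem on the Hanf number of $L_{\omega_1,\omega}$ (see \cite{Keisler}) shows that a sentence with a model of size $\beth_{\omega_1}$ has Ehrenfeucht--Mostowski models, in a countable Skolem expansion, over every linear order. Apply Lemma \ref{EM} with $J=\R$.
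\end{proof}

\begin{theorem}\label{Stretch}
Let $\lambda$ be infinite, and let $\pi,\pi'$ be $\lambda$-bounded. If $M_\pi(\kappa)\cong M_{\pi'}(\kappa)$ for some $\kappa>\lambda$, then this holds for every $\kappa>\lambda$.
\end{theorem}

\begin{proof}
By hypothesis, a single model $M$ has constructions over two trees, of patterns $\pi$ and $\pi'$, whose open families have size greater than $\lambda$. By closing off, choose submodels $K_0\preceq K_1\preceq\cdots\preceq M$ of size at most $\lambda$ such that, for each of the two trees and its construction:
\begin{itemize}
\item $K_n$ meets the tree in a subtree and contains all parameters of $\chi_b$ for $b\in K_n$;
\item a family that is not open lies in $K_n$ if its parent does;
\item an open family with parent in $K_n$ has infinitely many members in $K_n$, and a further member in $K_{n+1}$.
\end{itemize}
Each $K_n$ is constructible over each of its two subtrees.

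Given $\kappa>\lambda$, we build an increasing chain of models, beginning with $K_0$, which will contain a copy of $K_{|\eta|}$ for every $\eta\in\kappa^{<\omega}$. Well order these nodes so that each follows its initial segments. At a node of length $n+1$, let $M^*$ be the model built so far, and identify $K_n$ with its copy at the node's immediate initial segment. Adjoin a copy of $K_{n+1}$ independent from $M^*$ over $K_n$, and take a prime model over the union. Take unions at limits.

We claim that at every stage, the copies of the first subtree form a tree over which the current model is constructible, by a construction extending the earlier ones. Let $B$ be the tree in $M^*$, and let $E_0\of E$ be the trees in $K_n$ and in the new copy of $K_{n+1}$. Enlarging families that are already infinite gives a $\tv$-extension, since finitely many new members can be moved elementarily onto unused old ones. So $E_0\tv E$. As $K_n$ is atomic over $E_0$, (F2) gives $K_n\ind_{E_0}E$, and hence $M^*\ind_{E_0}E$. Therefore $B\cup E$ is a tree. Since $B\tv B\cup E$, the construction of $M^*$ remains a construction over $B\cup E$. By Lemma \ref{Closed}, the model $K_{n+1}$ is constructible over $K_n\cup E$, and so by (F2) it is constructible over $M^*\cup E$. Appending the construction of the new prime model completes the step. The claim persists at limits, since isolation has finite character.

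In the final tree, every open family has size $\kappa$, because each node has $\kappa$ successors, and the other families have their prescribed sizes. So the final model is $M_\pi(\kappa)$. The same argument with the second tree shows that it is $M_{\pi'}(\kappa)$.
\end{proof}

Say that a class is \emph{large} in $M$ if it contains a strongly regular type, over a countable elementary submodel, of uncountable dimension in $M$. By (F6), the choice of type and submodel does not matter.

\begin{lemma}\label{Large}
For every nonempty countable set $S$ of classes, there is an $\aleph_0$-bounded pattern $\pi$ such that for all uncountable $\kappa$, the large classes of $M_\pi(\kappa)$ are exactly those in $S$.
\end{lemma}

\begin{proof}
Choose a countable $N$ and strongly regular types $p_c\in c$ over $N$, for $c\in S$. Let $N_c$ be prime over $N$ and a realization of $p_c$, let $\mu(c)=\infty$, and use no leaves. Each $c\in S$ is large. Suppose that $q$ is a strongly regular type in another class, over a countable $N'\preceq M_\pi(\kappa)$. Enlarging $N'$, we may assume that it meets the tree $A$ in a subtree and is independent from $A$ over that subtree. The remaining $N_u$ are then independent over $N'$, and by domination their types over $N'$ are orthogonal to $q$. A basis for $q$ is therefore indiscernible over $A$, and so it is countable by (F1).
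\end{proof}

\section{The Borel spectrum of an $\omega$-stable theory}

\begin{theorem}\label{Omega}
If $T$ is $\omega$-stable, then $B(T)=\min(\cc,I(T,\aleph_1))$.
\end{theorem}

The proof is a dichotomy modelled on Shelah's analysis of the dimensional order property and depth \cite{Shelah}. Weight is used in a related way, to recover graphs from dimensions, in \cite{LS}.

Call a finite set $S$ of classes \emph{free} if there is a family $\langle D_c\mid c\in S\rangle$, independent over $\emptyset$, with $c\not\perp D_c$ for each $c$. Singletons are free, as are subsets of free sets. We make any set $S$ of classes into a graph, by joining two classes if they lie in a common minimal non-free subset of $S$. The theory is \emph{narrow} if the finite connected sets of classes have bounded size.

\begin{sublemma}\label{Wide}
If $T$ is not narrow, then $B(T)=\cc\leq I(T,\aleph_1)$.
\end{sublemma}

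\begin{proof}
Choose finite connected sets $S_j$ with $2\leq|S_0|<|S_1|<\cdots$, and countable models $N_j$ to which all members of $S_j$ are nonorthogonal. Applying automorphisms, assume that the $N_j$ are independent over $\emptyset$. A class nonorthogonal to $\emptyset$ can be added to any free set, so it lies in no $S_j$. By (F3), the $S_j$ are therefore disjoint.

Given free subsets of finitely many $S_j$, we may move the witnesses for each by an automorphism fixing $N_j$ so as to make all the witnesses independent. These automorphisms fix the classes concerned, and so the union is free. Thus, for nonempty $X\of\omega$, the components of $\bigcup_{j\in X}S_j$ are the $S_j$ with $j\in X$. Let $\pi_X$ be the pattern that Lemma \ref{Large} gives for this union. An isomorphism of models extends to an automorphism of the monster model, and so it preserves the sizes of the components of the set of large classes. Hence the models $M_{\pi_X}(\kappa)$ are pairwise nonisomorphic for each uncountable $\kappa$. Take $\kappa=\aleph_1$ and $\kappa=\cc$, and apply Theorem \ref{Copy}.
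\end{proof}

From now on, suppose that $T$ is narrow, with bound $s$. Say that $c$ is \emph{tied} to a finite set $A$ if every $D$ with $c\not\perp D$ forks with $A$ over $\emptyset$. By (F3), this holds whenever $c\perp\emptyset$ and $c\not\perp A$. A free set of classes tied to $A$ has size at most $\wt(A)$. Choosing one class from each component of a finite set gives a free set, and so
\begin{equation}\tag{$\ddagger$}
\text{at most $s\cdot\wt(A)$ classes are tied to $A$.}
\end{equation}

\begin{sublemma}\label{Grid}
If $a_1,\ldots,a_m$ are finite tuples independent over a finite set $e$, with $m\geq1$, and $c$ is tied to $ea_1\cdots a_m$, then $c\not\perp ea_i$ for some $i$.
\end{sublemma}

\begin{proof}
Suppose not. Choose a finite $d$ with $c\not\perp d$ and a prime $n>m$. Take an $e$-independent family of tuples $a_{i,t}$, for $1\leq i\leq m$ and $t\in\mathbb Z/n$, where $a_{i,t}$ has the strong type of $a_i$ over $e$. For $u,v\in\mathbb Z/n$, there is an automorphism over $e$ carrying $\bar a$ to $\bar a_{uv}=\langle a_{i,u+iv}\mid 1\leq i\leq m\rangle$. Let $c_{uv},d_{uv}$ be the images of $c,d$. We choose these automorphisms successively, so that $d_{uv}$ is independent over $e\bar a_{uv}$ from all the $a_{i,t}$ and all the earlier images of $d$.

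For $(u,v)\neq(u',v')$, the tuples $\bar a_{uv}$ and $\bar a_{u'v'}$ share at most one entry. So $\bar a_{uv}d_{uv}$ and $\bar a_{u'v'}d_{u'v'}$ are independent over $e$ together with that entry, if any. Since $c_{uv}$ is orthogonal to this set, (F3) gives $c_{uv}\neq c_{u'v'}$. We have thus found $n^2$ classes tied to the set consisting of $e$ and the $a_{i,t}$, whose weight is at most $\wt(e)+n\sum_i\wt(a_i/e)$. For large $n$, this contradicts $(\ddagger)$.
\end{proof}

\begin{sublemma}\label{Flat}
Let $N$ be a model.
\begin{enumerate}
\item Suppose that $a_1,\ldots,a_m$ are finite tuples independent over $N$, and that $Y\supseteq N$ is dominated by $\bar a$ over $N$. If $c\perp N$ and $c\not\perp Y$, then $c\not\perp Na_i$ for some $i$.
\item For each finite $a$, only finitely many classes $c$ have $c\perp N$ and $c\not\perp Na$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For (1), choose finite $d\of Y$ and $e\of N$ with $c\not\perp d$ and $\bar ad\ind_eN$. The $a_i$ are independent over $e$, so by Lemma \ref{Grid} it suffices to show that $c$ is tied to $e\bar a$. Suppose that $c\not\perp D$ and $D\ind e\bar a$. Moving $D$ by an automorphism fixing $\acl(e\bar ad)$, and hence $c$, we may assume that $D\ind_{e\bar ad}N$. Then $D\bar ad\ind_eN$, so $D\ind_N\bar a$, and by domination $D\ind_Nd$. Now (F3) gives $c\not\perp N$, a contradiction.

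For (2), fix a finite $e\of N$ with $a\ind_eN$. Any such $c$ is nonorthogonal, and hence tied, to $eab$ for some finite $b\of N$. Since $a\ind_eb$ and $c\perp eb$, Lemma \ref{Grid} gives $c\not\perp ea$. So $c$ is tied to $ea$, and $(\ddagger)$ applies.
\end{proof}

We can now decompose every model. Let $N$ be the prime model of $T$, and let $\mathcal P$ consist of one strongly regular $1$-type over $N$ from each class nonorthogonal to $N$. This set is countable. For $p\in\mathcal P$, let $N_p$ be prime over $N$ and a realization $a_p$ of $p$. Let $\mathcal Q_p$ consist of one strongly regular $1$-type over $N_p$ from each class that is orthogonal to $N$ but not to $N_p$. By Lemma \ref{Flat}, each $\mathcal Q_p$ is finite.

Given $M\succeq N$, choose a basis $I_p$ of $p(M)$ for each $p\in\mathcal P$. For each $a\in I_p$, choose an elementary embedding $h_a:N_p\to M$ over $N$ with $h_a(a_p)=a$, and let $N_a$ be its range. Finally, choose a basis in $M$ for each type $h_a(q)$, with $q\in\mathcal Q_p$, and let $J_a$ be the union of these bases.

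\begin{sublemma}\label{Decompose}
However these choices are made, the models $N_a$ and the sets $J_a$ form a tree, and $M$ is prime over it.
\end{sublemma}

\begin{proof}
By orthogonality, $I=\bigcup_pI_p$ is independent over $N$, and $J_a$ is independent over $N_a$. The types $h_a(q)$ are orthogonal to $N$, so $N_a\cup J_a$, like $N_a$, is dominated by $a$ over $N$. Hence these sets are independent over $N$, and we have a tree.

Next, $M$ is dominated by $I$ over $N$. To see this, take a maximal set $M_1$ with $N\cup I\of M_1\of M$ that is so dominated. It is a model, by (F1). If $M_1\neq M$, then some $b\in M$ has strongly regular type over $M_1$. If this type is orthogonal to $N$, then we could add $b$ to $M_1$. Otherwise, by (F5), $M$ realizes $p|M_1$ for some $p\in\mathcal P$, contrary to the maximality of $I_p$.

It follows that each finite $d\of M$ is dominated over $N$ by any finite $I_0\of I$ with $d\ind_{NI_0}I$. Indeed, if $D\ind_NI_0$, then after moving $D$ over $NI_0d$ we may assume that $D\ind_{NI_0d}I$, which gives $D\ind_NI$ and so $D\ind_Nd$. By Lemma \ref{Flat}(1), every class nonorthogonal to $M$ therefore contains some $p\in\mathcal P$ or some $h_a(q)$.

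Let $M'\preceq M$ be prime over the tree. If $M'\neq M$, then by (F5), $M$ realizes the nonforking extension to $M'$ of one of these types. This contradicts the maximality of its basis.
\end{proof}

To each $a\in I_p$, attach the label $\theta=(p,\delta)$, where $\delta(q)=\dim(h_a(q),M)$ for $q\in\mathcal Q_p$. Let $\mu(\theta)$ be the number of $a$ with label $\theta$. If only countably many labels occur, then these data form a pattern, with $N_\theta=N_p$. This is the case when $|M|=\aleph_1$, since the $\mathcal Q_p$ are finite. Thus every model of size $\aleph_1$ is $M_\pi(\aleph_1)$ for an $\aleph_0$-bounded $\pi$, and Theorems \ref{Copy} and \ref{Stretch} yield
\begin{equation}\tag{\S}
I(T,\aleph_1)\leq B(T).
\end{equation}

For the converse, we must see which cardinals occur in a Borel model. The next lemma follows Harrington's proof of Silver's theorem, and we do not claim it as new; see also Combase \cite{Combase}, who applies a perfect set theorem of this sort to Borel models of superstable theories. The effective descriptive set theory that we use can be found in \cite{Gao}.

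\begin{sublemma}\label{Perfect}
Suppose that $X$ is a Borel set carrying a pregeometry whose independent $n$-tuples form a Borel set for every $n$. If its dimension is uncountable, then it has a perfect independent subset.
\end{sublemma}

\begin{proof}
Relativizing, assume that $X\of\omega^\omega$ and that $X$ and the set of independent finite sequences are $\Delta^1_1$. Let $W$ be the union of the $\Sigma^1_1$ subsets of $X$ of finite dimension. It has countable dimension. By reflection, each of these sets lies in a $\Delta^1_1$ set of finite dimension, and so $W$ is $\Pi^1_1$. The set $Y=\{x\in X\setminus W\mid\omega_1^x=\omega_1^{\rm CK}\}$ is then nonempty, $\Sigma^1_1$ and Polish in the Gandy--Harrington topology. All its nonempty $\Sigma^1_1$ subsets have infinite dimension.

We claim that the span of any $n$-tuple $\bar a$ is meager in $Y$. Otherwise, it is comeager in some nonempty $\Sigma^1_1$ set $U\of Y$. The set $Z$ of independent $(n+1)$-tuples from $U$ is nonempty and $\Sigma^1_1$. In its own Gandy--Harrington topology, $Z$ is a Baire space whose projections to $U$ are continuous and open. So some tuple in $Z$ has all its coordinates in the span of $\bar a$, which is impossible. By the Kuratowski--Ulam theorem, the dependent tuples are meager in each power of $Y$, and Mycielski's theorem gives a perfect independent set.
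\end{proof}

If $M$ is a Borel model and $p$ is a strongly regular type over a countable submodel, then the independent $n$-tuples from $p(M)$ are the realizations of a single type over that submodel. They form a Borel set, and so $\dim(p,M)$ is countable or $\cc$. In particular, a Borel model has only countably many labels.

\begin{sublemma}\label{Multiplicity}
Every Borel model $M$ is isomorphic to $M_\pi(\cc)$ for an $\aleph_1$-bounded pattern $\pi$. If every $\mathcal Q_p$ is empty, then $\pi$ may be taken to be $\aleph_0$-bounded.
\end{sublemma}

The method is to restrict a cardinal invariant by a $\Sigma^1_2$ computation and a perfect set theorem, as is done for computable structures on the reals in \cite{HMSW}.

\begin{proof}
If $\mathcal Q_p$ is empty, then $p$ has only one label, whose multiplicity $\dim(p,M)$ is countable or $\cc$. So suppose that $\mathcal Q_p$ is nonempty.

We first observe that the pregeometry of $p$ is trivial. Suppose that $a\in p(M)$ forks over $N$ with an independent tuple $\bar a$ from $p(M)$. Since $p$ has weight one, $a$ is dominated by $\bar a$ over $N$, and hence so is a copy $N_a$ of $N_p$ over $Na$. Some class is orthogonal to $N$ but not to $N_a$, and by Lemma \ref{Flat}(1) it is nonorthogonal to some $Na_i$. By (F3), $N_a$ forks with $a_i$ over $N$, and hence so does $a$. Thus forking is a Borel equivalence relation $\sim$ on $p(M)$, and every transversal is a basis.

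For each $\delta:\mathcal Q_p\to\omega\cup\{\aleph_0,\cc\}$, let $X_\delta$ be the set of $a\in p(M)$ that receive the label $(p,\delta)$ for some choice of $h_a$. This set is $\mathbf\Sigma^1_2$. Indeed, being an elementary embedding of $N_p$ is a Borel condition, a countable dimension is witnessed by a countable basis, and dimension $\cc$ is witnessed by a perfect independent set; being a witness is coanalytic in either case. Every $\mathbf\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets, and by Silver's theorem a Borel set meets either countably many or $\cc$ many $\sim$-classes \cite{Kechris}. So $X_\delta$ meets either at most $\aleph_1$ or exactly $\cc$ of them.

For the countably many $\delta$ of the latter kind, reserve pairwise disjoint collections of $\cc$ many $\sim$-classes meeting $X_\delta$. In those reserved for $\delta$, choose $a$ and $h_a$ with label $(p,\delta)$. In all other $\sim$-classes, choose arbitrarily. Every multiplicity is now at most $\aleph_1$ or equal to $\cc$, and Lemma \ref{Decompose} applies.
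\end{proof}

\begin{proof}[Proof of Theorem \ref{Omega}]
By Lemma \ref{Wide}, we may assume that $T$ is narrow. By (\S), it remains to show that $B(T)\leq I(T,\aleph_1)$. This is clear if $\cc=\aleph_1$ or $I(T,\aleph_1)=\cc$, so assume neither holds. If every $\mathcal Q_p$ is empty, then the inequality follows from Lemma \ref{Multiplicity} and Theorem \ref{Stretch}, with $\lambda=\aleph_0$.

Otherwise, the same two results with $\lambda=\aleph_1$ give $B(T)\leq I(T,\aleph_2)$. The list of uncountable spectra in \cite{HHL} shows that $I(T,\aleph_2)$ is countable whenever $I(T,\aleph_1)<\cc$. So $B(T)\leq\aleph_0$. On the other hand, some class is orthogonal to $\emptyset$, and by (F3) it has infinitely many conjugates. Lemma \ref{Large} then gives models of size $\aleph_1$ with exactly $n$ large classes, for every $n\geq1$. Hence $I(T,\aleph_1)\geq\aleph_0$.
\end{proof}

The cardinal $\aleph_1$ cannot be removed from Lemma \ref{Multiplicity}. If $\omega_1^L=\omega_1<\cc$, then there is a coanalytic set $C\of\omega^\omega$ of size $\aleph_1$. Write its complement as the projection of a closed set $F$. On the disjoint union of $\omega^\omega\times\omega$ and $F\times2^\omega$, let two points be equivalent when they lie over the same point of $\omega^\omega$. This is a Borel model of the theory of an equivalence relation with infinitely many classes, all infinite, and exactly $\aleph_1$ of its classes are countable.

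\section{The Borel categoricity theorem}

It remains only to assemble the cases.

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{Morley}]
Theorem \ref{Omega} covers the $\omega$-stable theories. For all others, $I(T,\aleph_1)=2^{\aleph_1}$ by a theorem of Shelah \cite[Chapter VIII]{Shelah}, so the minimum in Theorem \ref{Main} is $\cc$. If such a theory is stable or has the independence property, then $B(T)=\cc$ by Theorems \ref{Stable} and \ref{IP}.

If $T$ is not small, then it has $\cc$ types over $\emptyset$. Each is realized in a model provided by Lemma \ref{EM}, since we may name a realization before Skolemizing. Each such Ehrenfeucht--Mostowski model realizes only countably many types over $\emptyset$, and so again $B(T)=\cc$.

Every remaining theory has the strict order property, and Theorem \ref{SOP} gives $B(T)\geq\aleph_1$. This proves the theorem. In this last case both $B(T)$ and $I(T,\aleph_1)$ are uncountable, and so the corollary follows.
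\end{proof}

The answer to Question \ref{Q} is therefore yes. It remains yes if one requires only the basic relations and functions of a Borel model to be Borel, since such a model still has size $\cc$, and all the models that we have constructed satisfy the stronger definition.

\section{Future directions}

Two problems seem to us the natural next steps.

\emph{The remaining theories.} Does every small unstable theory without the independence property have $\cc$ Borel models? An affirmative answer would make the formula of Theorem \ref{Main} valid for all theories in ZFC. The invariant in Theorem \ref{SOP} is a single countable ordinal, so a finer one would be needed.

\emph{Other notions of definable model.} If only the atomic diagram is Borel, then definable sets may be projective, and Lemma \ref{Perfect} no longer applies. Our lower bounds remain valid for these models. To what extent does their exact number depend on the set theoretic background?

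\begin{thebibliography}{HMSW08}

\bibitem[Bal88]{Baldwin} J. T. Baldwin. \emph{Fundamentals of Stability Theory}. Springer, 1988.

\bibitem[BL19]{BL} J. T. Baldwin and M. C. Laskowski. Henkin constructions of models with size continuum. \emph{Bull. Symb. Log.}, 25:1--33, 2019.

\bibitem[Com11]{Combase} J. Combase. A Silver-like perfect set theorem with an application to Borel model theory. \emph{Notre Dame J. Formal Logic}, 52:415--429, 2011.

\bibitem[Erd59]{Erdos} P. Erd\H os. Graph theory and probability. \emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem[Gao09]{Gao} S. Gao. \emph{Invariant Descriptive Set Theory}. CRC Press, 2009.

\bibitem[HHL00]{HHL} B. Hart, E. Hrushovski and M. C. Laskowski. The uncountable spectra of countable theories. \emph{Ann. of Math.}, 152:207--257, 2000.

\bibitem[HL66]{HL} J. D. Halpern and H. L\"auchli. A partition theorem. \emph{Trans. Amer. Math. Soc.}, 124:360--367, 1966.

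\bibitem[HMS88]{HMS} L. Harrington, D. Marker and S. Shelah. Borel orderings. \emph{Trans. Amer. Math. Soc.}, 310:293--302, 1988.

\bibitem[HMSW08]{HMSW} J. D. Hamkins, R. Miller, D. Seabold and S. Warner. Infinite time computable model theory. In \emph{New Computational Paradigms}. Springer, 2008.

\bibitem[HN11]{HN} G. Hjorth and A. Nies. Borel structures and Borel theories. \emph{J. Symbolic Logic}, 76:461--476, 2011.

\bibitem[Kec95]{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Kei71]{Keisler} H. J. Keisler. \emph{Model Theory for Infinitary Logic}. North-Holland, 1971.

\bibitem[Lav84]{Laver} R. Laver. Products of infinitely many perfect trees. \emph{J. London Math. Soc.}, 29:385--396, 1984.

\bibitem[LS15]{LS} M. C. Laskowski and S. Shelah. Borel completeness of some $\aleph_0$-stable theories. \emph{Fund. Math.}, 229:1--46, 2015.

\bibitem[Mar03]{Marker} D. Marker. Borel categoricity. Postings to the Foundations of Mathematics (FOM) list, July 10, 16 and 18, 2003. \texttt{cs.nyu.edu/pipermail/fom/2003-July/007015.html}.

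\bibitem[MN13]{MN} A. Montalb\'an and A. Nies. Borel structures: a brief survey. In \emph{Effective Mathematics of the Uncountable}. Cambridge University Press, 2013.

\bibitem[Sco12]{Scow} L. Scow. Characterization of NIP theories by ordered graph-indiscernibles. \emph{Ann. Pure Appl. Logic}, 163:1624--1641, 2012.

\bibitem[She90]{Shelah} S. Shelah. \emph{Classification Theory and the Number of Non-isomorphic Models}. North-Holland, second edition, 1990.

\bibitem[She99]{Squares} S. Shelah. Borel sets with large squares. \emph{Fund. Math.}, 159:1--50, 1999.

\bibitem[Ste85]{Steinhorn} C. I. Steinhorn. Borel structures and measure and category logics. In \emph{Model-Theoretic Logics}. Springer, 1985.

\end{thebibliography}

\end{document}
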